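\documentclass[leqno,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\n}{\mathbf n}
\newcommand{\bN}{\mathbf N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sobolev isometric immersions and the tangent map]
{A short proof of the rigidity and regularity of co-dimension one Sobolev isometric immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Liu and Pakzad that $W^{2,2}$ isometric immersions of $n$-dimensional domains into $\R^{n+1}$ are developable and of class $C^{1,1/2}_{\rm loc}$. It rests on Stokes' theorem, applied on triangles to the first order Taylor polynomial of the immersion, and does not use the two dimensional case. We also give a short proof of their theorem that smooth isometries are strongly dense when the domain is convex.
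\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A sheet of paper which is bent without creasing contains a straight segment through each of its points. For $C^2$ isometric immersions of flat domains, this is a theorem of Hartman and Nirenberg \cite{HN}. For $C^1$ immersions it is false, as the constructions of Nash \cite{Nash} and Kuiper \cite{Kuiper} show. The immersions of finite bending energy, that is, of class $W^{2,2}$, turn out to be on the rigid side. This was proved for planar domains by Pakzad \cite{Pak}, building on work of Kirchheim \cite{Kir}. For planar results in other regularity classes see \cite{J,DP,LPS}.

Throughout, $\Omega\subset\R^n$ is open, $n\ge2$, and $u:\Omega\to\R^{n+1}$ is called an isometric immersion if $(\nabla u)^T\nabla u={\rm I}$ a.e. Our purpose is to give a short proof of the following result.

\begin{theorem}[Liu and Pakzad \cite{LP}]\label{t:dev}
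Every isometric immersion $u\in W^{2,2}_{\rm loc}(\Omega,\R^{n+1})$ belongs to $C^{1,1/2}_{\rm loc}(\Omega,\R^{n+1})$. If $x\in\Omega$ has no neighborhood on which $\nabla u$ is constant, then there is exactly one hyperplane $P\ni x$ such that $\nabla u$ is constant on the connected component of $x$ in $P\cap\Omega$.
\end{theorem}

We know of two earlier proofs in all dimensions. The one in \cite{LP} is an induction on the dimension of slices of $\Omega$. It starts from the planar theorem, and proceeds through local foliations, the co-area formula and a series of convex hull arguments. The second is due to Jerrard and Pakzad \cite{JP}, who obtain developability and $C^1$ regularity in higher co-dimension as well. They treat the graph of $\nabla u$ as an integral current and study its slices, and they use quasicontinuity to show that $\nabla u$ is continuous.

The proof below needs neither the planar theorem nor currents, degree theory or capacities. We work with the \emph{tangent map}
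\[
G(x)=\bigl(\nabla u(x),\,u(x)-\nabla u(x)x\bigr),
\]
which lists the coefficients of the first order Taylor polynomial of $u$ at $x$. Its gradient has rank at most one. Hence, by Stokes' theorem, the image under $G$ of the boundary of a typical triangle retraces itself: almost every point $x$ of the boundary at which $G$ is moving has a partner $x'$ with the same image and a parallel velocity. On the other hand, the direction of the velocity at $x$ determines the hyperplane $H_x=x+\ker\nabla^2u(x)$. So $x'$ can only be the second point at which $H_x$ meets the boundary. By varying the triangle we find that $G$ is constant on $H_x$. The H\"older estimate then comes from the Cauchy--Schwarz inequality on segments joining two such hyperplanes.

Several ideas here have earlier sources. The map $G$ underlies the classical description of a developable surface as the envelope of its tangent planes. That the tangent to the range of $\nabla u$ fixes the direction of the level sets is central to \cite{J,JP}, and Korobkov \cite{Kor} studies the same circle of questions for $C^1$ maps. As in \cite{LP,JP}, we find the hyperplanes before proving continuity. Retracing is an elementary counterpart of the fact that Lipschitz maps of rank one factor through trees \cite{WY,EH}, which we do not use. The argument of Subsection \ref{ss:every} is close to the one given for planar domains in \cite[Section 2]{DP}. What we believe to be new is the use of retracing for $G$, which identifies the partner point and makes any study of the level sets unnecessary.

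We also reprove the second main result of \cite{LP}. Its planar case is in \cite{Pak}, and was extended to non-convex domains by Hornung \cite{Ho}.

\begin{theorem}[Liu and Pakzad \cite{LP}]\label{t:dens}
If $\Omega$ is bounded and convex, then every isometric immersion $u\in W^{2,2}(\Omega,\R^{n+1})$ is the strong $W^{2,2}$ limit of isometric immersions in $C^\infty(\overline\Omega,\R^{n+1})$.
\end{theorem}

From \cite{Pak,LP} we take the ideas of dilating the domain, interpolating and smoothing the hyperplanes, and integrating a moving frame. However, we approximate the second fundamental form rather than the immersion. Approximations with disjoint supports can then simply be added, so no decomposition into ``bodies'' and ``arms'' has to be made and glued back together. Also, we describe the hyperplanes by their slopes. The condition that they do not cross is then a linear inequality, which survives mollification.

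\begin{remark}
In \cite{LP} the boundary is Lipschitz in the first theorem and $C^1$ in the second. We do not use these assumptions, but dropping them is a minor matter. The exponent $2$ is essential, as the cone in \cite{LP} shows. Around its vertex, $G$ runs once along a simple closed curve, and Lemma \ref{l:stokes} below fails.
\end{remark}

Section \ref{s:pre} contains three preparatory lemmas, and Section \ref{s:dev} completes the proof of Theorem \ref{t:dev}. Theorem \ref{t:dens} is proved in Section \ref{s:dens}, with one local construction deferred to the Appendix.

\section{Preliminaries}\label{s:pre}

We write $u_{,i}=\partial u/\partial x_i$. For an isometric immersion $u\in W^{2,2}_{\rm loc}$, let $\n$ be the unit vector for which $(u_{,1},\dots,u_{,n},\n)\in SO(n+1)$. It is a polynomial in the bounded map $\nabla u$, so $\n\in W^{1,2}_{\rm loc}$. The second fundamental form is the symmetric matrix $A_{ij}=u_{,ij}\cdot\n$. We recall the usual proof of the Gauss equation.

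\begin{lemma}\label{l:gauss}
Almost everywhere, $u_{,ij}=A_{ij}\n$ and $\operatorname{rank}A\le1$.
\end{lemma}

\begin{proof}
The expression $u_{,ij}\cdot u_{,k}$ is symmetric in $i,j$. It is antisymmetric in $i,k$, because $u_{,i}\cdot u_{,k}$ is constant. Hence it vanishes, and $u_{,ij}=A_{ij}\n$. The identity
\[
(u_{,ij}\cdot u_{,k})_{,l}-(u_{,il}\cdot u_{,k})_{,j}=u_{,ij}\cdot u_{,kl}-u_{,il}\cdot u_{,kj}
\]
holds for smooth maps, and by approximation it holds in the sense of distributions for $W^{2,2}_{\rm loc}$ maps. Its left side is zero, so all $2\times2$ minors of $A$ vanish.
\end{proof}

To restrict Sobolev maps to segments we use a standard device of Fuglede \cite{Fu}. Let $G\in W^{1,2}_{\rm loc}(\Omega,\R^N)$, let $B\Subset\Omega$ be a ball, and fix a Borel representative of $\nabla G$. Choose mollifications $G_k$ which converge to $G$ so fast that
\[
\Theta:=|G_1|+|\nabla G_1|+\sum_{k\ge1}\bigl(|G_{k+1}-G_k|+|\nabla G_{k+1}-\nabla G_k|\bigr)\in L^2(B).
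\]
Reset $\Theta=\infty$ on the null set where $\nabla G_k$ does not converge to $\nabla G$. On $B$ we represent $G$ by $\lim G_k$ where this limit exists, and by $0$ elsewhere. This representative is Borel, and it is the continuous one if there is a continuous one.

Call a segment in $B$ \emph{regular} if $\Theta$ is integrable on it. On a regular segment the $G_k$ converge in $W^{1,1}$, hence uniformly. So $G$ is absolutely continuous there, with derivative given a.e.\ by $\nabla G$. By Fubini's theorem, $[p,q]$ is regular for a.e.\ $(p,q)\in B^2$, and so is a.e.\ chord of $B$ in any given direction.

\begin{lemma}\label{l:stokes}
Suppose that $\operatorname{rank}\nabla G\le1$ at every point. For a.e.\ $(p,q,w)\in B^3$, the triangle $T$ with these vertices is nondegenerate, has regular sides, and satisfies
\[
\int_{\partial T}\phi(G)\,dG=0\qquad\text{for all }\phi\in C_c^\infty(\R^N).
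\]
\end{lemma}

\begin{proof}
Apply Fubini's theorem to the translates of a triangle of fixed shape. It shows that a.e.\ triangle has regular sides and satisfies $\Theta\in L^2(T)$. By Stokes' theorem,
\[
\int_{\partial T}\phi(G_k)\,dG_k^j=\sum_i\int_T\phi_{,i}(G_k)\,dG_k^i\wedge dG_k^j .
\]
Since $|\nabla G_k|\le\Theta$, dominated convergence applies on both sides. The right side tends to zero because $dG^i\wedge dG^j=0$.
\end{proof}

The next lemma says that a curve with this property retraces itself.

\begin{lemma}\label{l:retrace}
Let $\gamma:[0,\ell]\to\R^N$ be absolutely continuous, with $\int_0^\ell\phi(\gamma)\gamma'\,dt=0$ for all $\phi\in C_c^\infty(\R^N)$. Let $I\subset(0,\ell)$ be a measurable set on which $\gamma'$ exists and is nonzero, and outside which $\gamma'=0$ a.e. Then for a.e.\ $t\in I$ there is $s\in I\setminus\{t\}$ such that $\gamma(s)=\gamma(t)$ and $\gamma'(s)$ is parallel to $\gamma'(t)$.
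\end{lemma}

\begin{proof}
After removing a null set we may assume that $I$ is $\sigma$-compact. Then so are
\[
Z=\{(s,t)\in I\times I:\ s\ne t,\ \gamma(s)=\gamma(t)\}
\]
and its projection $J$ to the $t$-axis. The hypothesis says that the image of the vector measure $\gamma'\,dt$ under $\gamma$ is zero, so it holds for all bounded Borel functions $\phi$. If $C\subset I\setminus J$ is compact, then $I\cap\gamma^{-1}(\gamma(C))=C$, and the choice $\phi=1_{\gamma(C)}$ gives $\int_C\gamma'\,dt=0$. Hence $\gamma'=0$ a.e.\ on $I\setminus J$, which means that $I\setminus J$ is null.

Finally, if $(s,t)\in Z$ and $\gamma'(s),\gamma'(t)$ are linearly independent, then $(s,t)$ is an isolated point of $Z$, by first order expansion of $\gamma$ at $s$ and $t$. There are only countably many isolated points.
\end{proof}

\section{Developability and Regularity}\label{s:dev}

The isometry constraint enters Theorem \ref{t:dev} only through Lemma \ref{l:gauss}. We prove the following statement, which also covers scalar functions whose Hessian has rank at most one (compare \cite{JP}).

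\begin{proposition}\label{p:main}
Let $u\in W^{2,2}_{\rm loc}(\Omega,\R^d)$ satisfy $u_{,ij}=b_ib_j\,a$ a.e., for Borel maps $a:\Omega\to\R^d$ and $b:\Omega\to\mathbb S^{n-1}$. Then $u\in C^1$, and the following hold.
\begin{enumerate}
\item If $B_{6r}(x_0)\Subset\Omega$ and $p,q\in B_r(x_0)$, then
\begin{equation}\label{e:holder}
|\nabla u(p)-\nabla u(q)|^2\le C(n)\,r^{1-n}\,|p-q|\int_{B_{6r}(x_0)}|\nabla^2u|^2 .
\end{equation}
\item Let $K$ be the relatively closed set of points of $\Omega$ near which $\nabla u$ is not constant. For each $x\in K$ there is exactly one hyperplane $P_x\ni x$ such that $\nabla u$ is constant near $x$ in $P_x$. All points $y$ of the component of $x$ in $P_x\cap\Omega$ satisfy $y\in K$, $\nabla u(y)=\nabla u(x)$ and $P_y=P_x$.
\item The map $x\mapsto P_x$ is continuous on $K$, and $b(x)$ is normal to $P_x$ for a.e.\ $x\in K$ with $a(x)\neq0$.
\end{enumerate}
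\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:dev}]
By Lemma \ref{l:gauss} we can write $A=\lambda\,b\otimes b$ a.e., with $\lambda$ and $b$ Borel and $|b|=1$. Apply (1) and (2) with $a=\lambda\n$.
\end{proof}

The rest of this section proves the proposition.

\subsection{Constancy on almost every hyperplane}

Put
\[
S=\{x\in\Omega:a(x)\ne0\},\qquad H_x=\{y\in\R^n:\ b(x)\cdot y=b(x)\cdot x\}.
\]
The tangent map $G=(\nabla u,\,u-\nabla u\,x)$ belongs to $W^{1,2}_{\rm loc}(\Omega,\R^{d\times(n+1)})$, and
\begin{equation}\label{e:dG}
\nabla G(x)e=\bigl(b(x)\cdot e\bigr)\;a(x)\otimes\bigl(b(x),\,-b(x)\cdot x\bigr),\qquad e\in\R^n .
\end{equation}
We take \eqref{e:dG} as the representative of $\nabla G$. It has rank at most one, and its last factor lists the coefficients of the equation of $H_x$. Therefore
\begin{equation}\label{e:key}
\text{if $\nabla G(x)e$ and $\nabla G(x')e'$ are nonzero and parallel, then } H_x=H_{x'}.
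\end{equation}
Fix a ball $B\Subset\Omega$ and represent $G$ on it as in Section \ref{s:pre}.

\begin{lemma}\label{l:ae}
There is a Borel set $S_B$ of full measure in $S\cap B$ such that, for each $x\in S_B$, we have $G=G(x)$ $\mathcal H^{n-1}$-a.e.\ on $H_x\cap B$.
\end{lemma}

\begin{proof}
For $(p,q,w,t)\in B^3\times(0,1)$ put $x=(1-t)p+tq$, and consider the assertion
\begin{equation}\label{e:star}
\begin{gathered}
\text{if $x\in S$ and $H_x$ strictly separates $p$ from $w$,}\\
\text{then $G=G(x)$ at the point $[p,w]\cap H_x$.}
\end{gathered}
\end{equation}
The set of quadruples for which it fails is Borel. We claim that it is null.

Fix a triangle $T$ as in Lemma \ref{l:stokes}. Let $\sigma$ parametrize $\partial T$ by arclength, starting at a vertex. Apply Lemma \ref{l:retrace} to $\gamma=G\circ\sigma$, with $I$ the set of parameters, other than those of the vertices, at which $\gamma'=\nabla G(\sigma)\sigma'\ne0$. Under the hypothesis of \eqref{e:star} we have $p\notin H_x$, so $\nabla G(x)(q-p)\ne0$. Hence, for a.e.\ $t$ satisfying that hypothesis, Lemma \ref{l:retrace} and \eqref{e:key} give a point $x'\in\partial T\setminus\{x\}$ with $G(x')=G(x)$ and $H_{x'}=H_x$. In particular $x'\in H_x$. But $H_x$ strictly separates $p$ from both $q$ and $w$, so it meets $\partial T$ only at $x$ and at $[p,w]\cap H_x$. The latter point is thus $x'$, and the claim follows.

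For fixed $p$ and $t$, the substitution $q\mapsto x$ is affine and invertible. By Fubini's theorem, for a.e.\ $x\in S\cap B$ the assertion \eqref{e:star} holds for a.e.\ $(p,t,w)$ with $p+(x-p)/t\in B$. The pairs $(p,t)$ allowed here form a nonempty open set. So we can fix one, with $p\notin H_x$, for which \eqref{e:star} holds for a.e.\ $w\in B$. Suppose that $G\neq G(x)$ on a subset of $H_x\cap B$ of positive $\mathcal H^{n-1}$ measure. The rays from $p$ through this subset would then sweep out, beyond $H_x$, a set of points $w\in B$ of positive volume for which \eqref{e:star} fails. This is a contradiction.
\end{proof}

From now on we only need the first block $F=\nabla u$ of $G$.

\subsection{Regularity}

Take $B=B_{6r}(x_0)$. We first prove \eqref{e:holder} for $p,q\in S_B\cap B_r(x_0)$, and we may assume that $F(p)\ne F(q)$. Choose unit normals of $H_p$ and $H_q$ with nonnegative scalar product. Take orthonormal coordinates $(y,z)\in\R^{n-1}\times\R$ with origin $p$ and with the $z$-axis along the sum of these normals. Both hyperplanes are then graphs of affine functions of $y$ with slope at most $1$. Over the disc $D=\{|y|<r\}$ these graphs lie in $B$, because $1+3\sqrt2<6$. The difference $\ell$ of the two affine functions satisfies $|\ell(0)|\le2|p-q|$.

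For a.e.\ $y\in D$ the vertical chord of $B$ over $y$ is regular, and $F$ takes the values $F(p)$ and $F(q)$ where this chord meets $H_p$ and $H_q$. By the Cauchy--Schwarz inequality,
\[
|F(p)-F(q)|^2\le|\ell(y)|\int_{\{z:\,(y,z)\in B\}}|\nabla F(y,z)|^2\,dz .
\]
Dividing by $|\ell(y)|$ and integrating, we get
\[
|F(p)-F(q)|^2\int_D\frac{dy}{|\ell(y)|}\le\int_B|\nabla F|^2 .
\]
Thus $1/|\ell|$ is integrable on $D$, so the affine function $\ell$ has no zero there. The mean of $|\ell|$ over $D$ is then $|\ell(0)|$, and Jensen's inequality gives
\[
\int_D\frac{dy}{|\ell(y)|}\ge\frac{|D|}{|\ell(0)|}\ge\frac{|D|}{2|p-q|}.
\]
This proves \eqref{e:holder} for such $p$ and $q$.

Next, for a.e.\ pair $p,q\in B_r(x_0)$, the segment $[p,q]$ is regular and the derivative of $F$ along it vanishes a.e.\ outside $S_B$. If the segment misses $S_B$, then $F(p)=F(q)$. Otherwise let $p'$ and $q'$ be the first and last points of the closure of $[p,q]\cap S_B$. Then $F(p)=F(p')$ and $F(q)=F(q')$, and \eqref{e:holder} holds for $p',q'$ by continuity of $F$ along the segment. So \eqref{e:holder} holds for a.e.\ pair $p,q$, and hence for all pairs of Lebesgue points. Therefore $u\in C^1$, and (1) is proved.

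It follows that, on any ball $B\Subset\Omega$, our representative of $G$ is the continuous one. Lemma \ref{l:ae} now reads
\begin{equation}\label{e:const}
F\equiv F(x)\ \text{ on }H_x\cap B,\qquad\text{for every }x\in S_B .
\end{equation}

\subsection{Developability at every point}\label{ss:every}

Let $x\in K$ and let $B\Subset\Omega$ be any ball centered at $x$. The gradient of $F$ vanishes a.e.\ on $\{F=F(x)\}$, but it does not vanish a.e.\ on any neighborhood of $x$. Hence there are $x_j\in S_B$ with $x_j\to x$ and $F(x_j)\ne F(x)$. Along a subsequence, $H_{x_j}$ converges to a hyperplane $P\ni x$.

Each $y\in P\cap B$ is a limit of points $y_j\in H_{x_j}\cap B$, and $F(y_j)=F(x_j)$ by \eqref{e:const}. So $F(y)=F(x)$, and $y\in K$ because $F(y_j)\ne F(y)$. Any other hyperplane $P'\ni x$ contains a line through $x$ transversal to $P$. This line meets $H_{x_j}$ at points which tend to $x$, and at which $F=F(x_j)\neq F(x)$. So $F$ is not constant near $x$ in $P'$.

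This proves that $P_x=P$ exists and is unique. In particular it does not depend on $B$, and we have shown that
\begin{equation}\label{e:prop}
\begin{gathered}
\text{if $x\in K$, $y\in P_x$ and $|y-x|<\dist(x,\partial\Omega)$,}\\
\text{then $y\in K$, $F(y)=F(x)$ and $P_y=P_x$.}
\end{gathered}
\end{equation}
By \eqref{e:prop}, the set of $y\in P_x\cap K$ with $F(y)=F(x)$ and $P_y=P_x$ is both open and closed in $P_x\cap\Omega$. This gives (2).

If $x_j\to x$ in $K$ and $P_{x_j}\to P$, then \eqref{e:prop} and the continuity of $F$ show that $F$ is constant near $x$ in $P$. So $P=P_x$, and $x\mapsto P_x$ is continuous. Finally, \eqref{e:const} and uniqueness give $P_x=H_x$ for $x\in S_B\cap K$, and countably many balls $B$ cover $\Omega$. This proves (3) and completes the proof of Proposition \ref{p:main}. \qed

\section{Density: Proof of Theorem \ref{t:dens}}\label{s:dens}

Let $\Omega$ and $u$ be as in Theorem \ref{t:dens}, and let $U\Subset\Omega$ be open and convex. Call an $n\times n$ matrix field $M$ \emph{admissible} if it is smooth, bounded and symmetric, and
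\[
\operatorname{rank}M\le1,\qquad M_{ij,k}=M_{ik,j}.
\]
These are the Gauss and Codazzi equations for the Euclidean metric. The fundamental theorem for hypersurfaces \cite[Chapter VII, \S7]{KN} states that, on a simply connected open set, such a field is the second fundamental form of a smooth isometric immersion into $\R^{n+1}$.

\begin{proposition}\label{p:approx}
There are admissible fields $M_m$ on $U$ which converge to $A$ in $L^2(U)$.
\end{proposition}

\subsection{Moving frames}

We first deduce the theorem from the proposition.

\begin{proof}[Proof of Theorem \ref{t:dens}]
Let $v_m$ be a smooth isometric immersion of $U$ with second fundamental form $M_m$ and normal $\n_m$. Consider the frames $R=(\nabla u,\n)$ and $R_m=(\nabla v_m,\n_m)$ in $SO(n+1)$. By Lemma \ref{l:gauss},
\[
R_{,i}=R\,\Gamma_i(A),\qquad (R_m)_{,i}=R_m\Gamma_i(M_m),\qquad
\Gamma_i(M):=\begin{pmatrix}0&-Me_i\\(Me_i)^T&0\end{pmatrix}.
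\]
Since $\Gamma_i$ is skew-symmetric and linear in $M$,
\[
(R_mR^T)_{,i}=R_m\,\Gamma_i(M_m-A)\,R^T\to0\quad\text{in }L^2(U).
\]
By Rellich's theorem, a subsequence of $R_mR^T$ converges a.e.\ to a constant rotation. After composing the $v_m$ with rigid motions, we may assume that $R_m\to R$ a.e.\ and that $v_m$ has the same mean on $U$ as $u$. Then
\[
(v_m-u)_{,ij}=(M_m-A)_{ij}\,\n_m+A_{ij}(\n_m-\n)\to0\quad\text{in }L^2(U),
\]
and $\nabla v_m\to\nabla u$ in $L^2(U)$, by dominated convergence. Hence $v_m\to u$ in $W^{2,2}(U)$.

Now assume that $0\in\Omega$, let $0<\theta<1$, and take $U=\sqrt\theta\,\Omega$. The isometric immersions $\theta^{-1}v_m(\theta x)$ are smooth on a neighborhood of $\overline\Omega$. They converge in $W^{2,2}(\Omega)$ to $\theta^{-1}u(\theta x)$, which in turn converges to $u$ as $\theta\to1$.
\end{proof}

\subsection{Approximation of the second fundamental form}

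By Proposition \ref{p:main}, the set of hyperplanes $\cP=\{P_x:x\in K\cap\overline U\}$ is compact. Since $\Omega$ is convex, $P_x\cap\Omega$ is connected, so distinct members of $\cP$ do not meet in $\Omega$. For $\cE\subset\cP$ put
\[
K(\cE)=\{x\in K\cap\overline U:\ P_x\in\cE\}=\overline U\cap\bigcup_{P\in\cE}P .
\]
This set is compact if $\cE$ is. The following local statement is proved in Appendix \ref{a:local}.

\begin{lemma}\label{l:local}
Every $P_0\in\cP$ has an open neighborhood $\cN$ in $\cP$ with the following property. If $\cE\subset\cN$ is compact and $W\supset K(\cE)$ is open, then $1_{K(\cE)}A$ is an $L^2(U)$ limit of admissible fields on $U$ which vanish outside $W$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:approx}]
Cover $\cP$ by finitely many such neighborhoods $\cN_1,\dots,\cN_k$. The formula $\mu(\cE)=\int_{U\cap K(\cE)}|A|^2$ defines a finite Borel measure on $\cP$. Given $\varepsilon>0$, inner regularity provides disjoint compact sets $\cE_i\subset\cN_i$ with $\mu(\cP\setminus\bigcup\cE_i)<\varepsilon^2$. The compact sets $K(\cE_i)$ are disjoint, so they have disjoint open neighborhoods $W_i$.

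By Lemma \ref{l:local}, there are admissible fields $M^i$ which vanish outside $W_i$ and lie within $\varepsilon/k$ of $1_{K(\cE_i)}A$ in $L^2(U)$. Their sum is admissible, because at most one term is nonzero at each point. Since $A=0$ a.e.\ outside $K$, the sum lies within $2\varepsilon$ of $A$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{l:local}}\label{a:local}

\textbf{Step 1. The neighborhood.} Take positively oriented orthonormal coordinates $x=(y,z)\in\R^{n-1}\times\R$ with $P_0=\{z=0\}$ and $0\in\overline U$. Choose convex open sets $D\Subset D'\subset\R^{n-1}$, and then $\eta>0$, such that
\[
\overline U\cap\{|z|\le\eta\}\subset D\times\R,\qquad \overline{D'}\times[-\eta,\eta]\subset\Omega .
\]
Let $\cN$ consist of the members of $\cP$ of the form $\{z=t+\beta\cdot y\}$ with $|t|+|\beta|\operatorname{diam}\Omega<\eta$. Such a hyperplane stays in $\Omega$ over $D'$, and meets $\overline U$ only over $D$.

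\medskip
\textbf{Step 2. The slopes.} Let $\cE\subset\cN$ be compact and nonempty. Its members are disjoint over $D'$, which contains $0$. So they can be written as $\{z=t+\beta(t)\cdot y\}$ with $t$ in a compact set $E\subset\R$, and $t\mapsto t+\beta(t)\cdot y$ is increasing on $E$ for each $y\in D'$. Extend $\beta$ to $\R$, affinely across the bounded gaps of $E$ and by constants on the two unbounded ones. This preserves the monotonicity. As $D'$ contains a ball around $0$, it follows that $\beta$ is Lipschitz, and $1+\beta'\cdot y\ge0$ for $y\in D'$. Since $\overline D\subset(1-c)D'$ for some $c>0$, we obtain
\begin{equation}\label{e:lin}
c\le1+\beta'(t)\cdot y\le C\qquad\text{for a.e.\ $t$ and all }y\in\overline D .
\end{equation}
Thus $\Psi(y,t)=(y,\,t+\beta(t)\cdot y)$ is a bi-Lipschitz map of $\overline D\times\R$ onto itself. Write its inverse as $(y,h(y,z))$, and put $\bN(t)=(-\beta(t),1)$. For $\kappa\in L^2(\R)$ define, on $D\times\R$,
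\[
M[\kappa,\beta]=\kappa(h)\,\frac{\bN(h)\otimes\bN(h)}{1+\beta'(h)\cdot y}.
\]
This field is linear in $\kappa$, and its $L^2$ norm is comparable to that of $\kappa$. If $\beta$ is smooth and $\kappa\in C_c^\infty(\R)$, it is admissible. Indeed, differentiating $z=h+\beta(h)\cdot y$ gives $M[\kappa,\beta]=\kappa(h)\bN(h)\otimes\nabla h$, so each row is the gradient of a function of $h$.

\medskip
\textbf{Step 3. A formula for $A$.} By Proposition \ref{p:main}(3), $A=A_{nn}\bN(h)\otimes\bN(h)$ a.e.\ on $\Psi(D\times E)$. For a.e.\ $y\in D$, the map $t\mapsto u_{,n}(\Psi(y,t))$ is absolutely continuous on $[\min E,\max E]$, and
\[
(1+\beta'(t)\cdot y)\,A_{nn}\circ\Psi=(\n\circ\Psi)\cdot\partial_t(u_{,n}\circ\Psi)\quad\text{for a.e.\ }t .
\]
For $t\in E$, neither $\n\circ\Psi$ nor $u_{,n}\circ\Psi$ depends on $y$. Two absolutely continuous functions which agree on $E$ have the same derivative a.e.\ on $E$. So the right side agrees a.e.\ on $D\times E$ with a function $\kappa(t)$. Setting $\kappa=0$ outside $E$, we get
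\[
1_{\Psi(D\times E)}A=M[\kappa,\beta]\quad\text{a.e.\ in }D\times\R .
\]
In particular $\kappa\in L^2(\R)$. By Step 1, $K(\cE)=\overline U\cap\Psi(D\times E)$.

\medskip
\textbf{Step 4. Mollification.} As $\delta\downarrow0$, the compact sets
\[
X_\delta=\{x\in\overline U\cap(\overline D\times\R):\ \dist(h(x),E)\le2\delta\}
\]
decrease to $K(\cE)$. Fix $\delta$ so that $X_\delta\subset W\cap(D\times\R)$. Choose $\tilde\kappa\in C_c^\infty(\R)$, supported within distance $\delta$ of $E$ and as close to $\kappa$ in $L^2$ as we wish.

Let $\beta_j$ be the standard mollification of $\beta$ at scale $1/j$. It also satisfies \eqref{e:lin}, and the corresponding function $h_j$ satisfies $|h_j-h|\le C/j$. Hence $\beta_j(h_j)\to\beta(h)$ uniformly. Moreover, if $t=h(x)$ is a Lebesgue point of $\beta'$, which is the case for a.e.\ $x$, then
\[
|\beta_j'(h_j(x))-\beta'(t)|\le Cj\int_{|s-t|\le C/j}|\beta'(s)-\beta'(t)|\,ds\to0 .
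\]
By bounded convergence, $M[\tilde\kappa,\beta_j]\to M[\tilde\kappa,\beta]$ in $L^2(D\times\R)$.

For large $j$, the restriction of $M[\tilde\kappa,\beta_j]$ to $U\cap(D\times\R)$ vanishes outside $X_\delta$. Its extension by zero is therefore an admissible field on $U$ which vanishes outside $W$. Its distance from $1_{K(\cE)}A$ in $L^2(U)$ is at most $C\|\tilde\kappa-\kappa\|_{L^2}+o(1)$ as $j\to\infty$. This proves the lemma. \qed

\end{document}
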